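\documentclass[12pt]{article}
\title{Uncountable Borel Scott sets without the Turing jump}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\WKL}{\mathsf{WKL}_0}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\RT}{\mathsf{RT}^2_2}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\bx}{\bar{x}}
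\newcommand{\by}{\bar{y}}
\newcommand{\ba}{\bar{a}}
\newcommand{\bT}{\bar{T}}
\newcommand{\bR}{\bar{R}}
\newcommand{\bs}{\bar{\sigma}}

\newenvironment{claimproof}[1][\proofname]{\proof[#1]}{\endproof}

\begin{document}

\maketitle

\begin{abstract}
  We study Scott sets, the $\omega$-models of weak K\"onig's lemma, as
  subsets of Cantor space.  Woodin asked whether an uncountable Borel
  Scott set must be closed under the Turing jump.  We show that the
  answer is no: there is an uncountable $\sigma$-compact Scott set all
  of whose members have hyperimmune-free degree.  More generally,
  every countable Scott set extends to an uncountable $\sigma$-compact
  one while omitting any given countable family of non-members.  The
  main step is to show that a set of PA degree computes a perfect set
  over whose finite subsets it still has PA degree.  We also obtain an
  arithmetical counterexample, counterexamples of arbitrarily high
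  Borel rank, and a counterexample satisfying Ramsey's theorem for
  pairs.
\end{abstract}

\section{Introduction}
A \emph{Turing ideal} is a non-empty subset of $2^\omega$ closed under
joins and closed downward under Turing reducibility.  It is a
\emph{Scott set} if every infinite binary tree in the ideal has a path
in the ideal, and a \emph{jump ideal} if it is closed under the Turing
jump.  Three classical results describe the role of these notions:
\begin{itemize}
\item The countable Scott sets are the standard systems of the
  countable nonstandard models of Peano arithmetic \cite{scott}.
\item Scott sets are the $\omega$-models of $\WKL$, and jump ideals
  are the $\omega$-models of $\ACA$.  In particular, every jump ideal
  is a Scott set \cite[Chapter~VIII]{simpson}.
\item There are Scott sets which do not contain the halting problem
  $\emptyset'$, by the basis theorems of Jockusch and Soare \cite{JS}.
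\end{itemize}
The examples in the last point are built by adjoining one path at a
time.  This gives countable Scott sets, which are trivially Borel.  One
can continue for $\omega_1$ steps, but this gives no control over
descriptive complexity.  An uncountable Borel set contains a perfect
set, so an uncountable Borel example has to provide paths through
continuum many trees at once, without letting any finite join of these
paths compute too much.  The following question of Woodin is recorded
by Montalb\'an and Nies \cite{MN}.

\begin{question}[Woodin] \label{woodin}
  If a Scott set is Borel and uncountable, must it be closed under the
  Turing jump?
\end{question}

In this paper we give a negative answer.

\begin{theorem}[{= Corollary~\ref{answer}}] \label{intro-answer}
  There is an uncountable $\sigma$-compact Scott set all of whose
  members have hyperimmune-free degree.  It contains the jump of no
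  set.
\end{theorem}

The complexity cannot be lowered to $G_\delta$, since the only
$G_\delta$ Turing ideal is $2^\omega$ (Remark~\ref{optimal}).
Theorem~\ref{intro-answer} is a special case of an extension theorem.
If $\Ss$ is a Turing ideal and $A \subseteq 2^\omega$, let $\Ss[A]$
denote the Turing ideal generated by $\Ss \cup A$.

\begin{theorem}[{= Theorem~\ref{main}}] \label{intro-main}
  Let $\Ss$ be a countable Scott set and $\Cc$ be a countable subset
  of $2^\omega \setminus \Ss$.  There is a non-empty perfect set $P$
  such that the following hold for all $A, B \subseteq P$:
  \begin{enumerate}
  \item $\Ss[A]$ is a Scott set.
  \item $\Ss[A]$ is disjoint from $\Cc$.
  \item Every function in $\Ss[A]$ is dominated by a function in $\Ss$.
  \item $\Ss[A] \cap \Ss[B] = \Ss[A \cap B]$, and $\Ss[A] \cap P = A$.
  \item $\Ss[A]$ is $\sigma$-compact iff $A$ is, and $\Ss[A]$ is Borel
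    iff $A$ is.
  \end{enumerate}
\end{theorem}

Thus there are counterexamples to Question~\ref{woodin} of arbitrarily
high Borel rank (Corollary~\ref{ranks}).  There is also one which is
arithmetical, with no parameters (Theorem~\ref{lightface}).

The difficult point in Theorem~\ref{intro-main} is the first one.  If
$\emptyset' \notin \Ss$, then adjoining a sufficiently generic or
random real to $\Ss$ never produces a Scott set
(Proposition~\ref{no-cohen}).  We use reals of a different kind,
supplied by the next theorem.  As usual, $Z \gg Y$ means that $Z$ has
PA degree relative to $Y$.

\begin{theorem}[{= Theorem~\ref{key}}] \label{intro-key}
  If $Z \gg Y$, then $Z$ computes a perfect tree $S$ such that
  \begin{equation*}
    Z \oplus x_1 \oplus \cdots \oplus x_n \gg Y \oplus x_1 \oplus \cdots \oplus x_n
  \end{equation*}
  for all $n$ and all paths $x_1, \ldots, x_n$ through $S$.
\end{theorem}

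To prove this, we first build a tree non-effectively, keeping at each
level a positive measure set of possible continuations.  The lower
bounds on the measure are computable, so the tree splits at a
computable rate.  This places the tree in a compact $\Pi^0_1(Y)$ class,
and $Z$ can then compute a member of the class.

\subsection{Application to Ramsey's theorem}
Seetapun's theorem gives a Scott set which satisfies Ramsey's theorem
for pairs, $\RT$, and omits $\emptyset'$ \cite{SS}.  This separation
can also be witnessed by a Borel model of size continuum.

\begin{theorem}[{= Theorem~\ref{ramsey}}]
  For every non-computable $C$, there is an uncountable
  $\sigma$-compact $\omega$-model of $\WKL + \RT$ which does not
  contain $C$.
\end{theorem}

\subsection{Relation to prior work}
The survey \cite{MN} reports an example, due to Slaman, of an
uncountable Borel jump ideal other than $2^\omega$.  We know of no
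earlier example of an uncountable Borel Scott set which is not a jump
ideal.

Several of our tools are standard.  Finding a perfect set whose finite
tuples satisfy measure-theoretic constraints goes back to Mycielski
\cite{mycielski}.  Computable bounds on the splitting of a closed set
of positive measure were used by Ku\v{c}era \cite{kucera}, and perfect
subsets of such sets are studied in \cite{CLWY}.  Lemma~\ref{box} is
the convexity argument behind Erd\H{o}s's theorem on complete partite
hypergraphs \cite{erdos}.  The fusion in Section~\ref{sec-generic} is
a form of Sacks forcing \cite{sacks}, and Lemma~\ref{req-tot} is the
argument of Miller and Martin \cite{MM} in several variables.  The new
ingredient is Proposition~\ref{table-exists}, which makes these
methods compatible with weak K\"onig's lemma.

In Section~\ref{sec-ramsey} we use a cone avoidance theorem of
Angl\`es d'Auriac, Cholak, Dzhafarov, Monin, and Patey
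\cite{milliken}.  The idea of applying a partition theorem for trees to
products of Sacks reals is familiar from Laver's work \cite{laver}.

\subsection{Outline}
Section~\ref{sec-review} reviews PA degrees and explains why generic
and random reals are of no use here.  Section~\ref{sec-key} proves
Theorem~\ref{intro-key}.  In Section~\ref{sec-generic} we construct
the perfect set $P$, and in Section~\ref{sec-main} we derive the
results on Borel Scott sets.  Section~\ref{sec-ramsey} treats Ramsey's
theorem, and Section~\ref{sec-further} lists some open problems.

\subsection{Conventions}
Countable objects, such as functions on $\omega$ or on strings, are
identified with their codes in $2^\omega$.  Thus it makes sense to say
that such an object belongs to a Turing ideal.  We write $L_k$ for the
set of binary strings of length $k$, and $[\sigma]$ for the set of
reals extending $\sigma$.  The fair-coin measure on any finite power
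of $2^\omega$ is denoted by $\lambda$.

The Turing functionals are $\Phi_0, \Phi_1, \ldots$.  If $\bx =
(x_1,\ldots,x_n)$, then $Y \oplus \bx$ is the join $Y \oplus x_1
\oplus \cdots \oplus x_n$, and $\Ss[\bx]$ is
$\Ss[\{x_1,\ldots,x_n\}]$.  When the $x_i$ are finite strings, a
computation with oracle $Y \oplus \bx$ is said to halt only if it
halts without reading past the end of any $x_i$.

A \emph{perfect tree} is a map $T : 2^{<\omega} \to 2^{<\omega}$ such
that $T(\sigma 0)$ and $T(\sigma 1)$ are incomparable extensions of
$T(\sigma)$, for every $\sigma$.  For $a \in 2^\omega$, we let $T(a) =
\bigcup_k T(a \res k)$.  The set of paths is $[T] = \{T(a) : a \in
2^\omega\}$, and $T[\sigma] = \{T(a) : a \in [\sigma]\}$.  Note that
$T \oplus a \equiv_T T \oplus T(a)$.  If $T$ and $R$ are perfect trees,
then so is $T \circ R$, and $[T \circ R] \subseteq [T]$.

\section{Review of PA degrees} \label{sec-review}
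The following equivalence is standard; see \cite[Chapter~2]{DH}.

\begin{fact} \label{pa-fact}
  For $Y, Z \in 2^\omega$, the following are equivalent:
  \begin{enumerate}
  \item $Z$ computes a path through every infinite $Y$-computable
    binary tree.
  \item \label{pf2} For every computable $b : \omega \to \omega$, the
    set $Z$ computes a member of every non-empty $\Pi^0_1(Y)$ subset
    of $\prod_m \{0,\ldots,b(m)\}$.
  \item \label{pf3} $Z$ computes a function $f : \omega \to \{0,1\}$
    such that $f(e) \ne \Phi_e^Y(e)$ whenever $\Phi_e^Y(e)$ halts.
  \end{enumerate}
\end{fact}

We write $Z \gg Y$ when these conditions hold.  This implies $Y \le_T
Z$, and it is preserved when the degree of $Z$ is raised or the degree
of $Y$ is lowered.  The functions in (\ref{pf3}) form a non-empty
$\Pi^0_1(Y)$ class.  Consequently, a Turing ideal $\Ss$ is a Scott set
if and only if for each $Y \in \Ss$ there is $Z \in \Ss$ with $Z \gg
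Y$.

\begin{fact}[\cite{JS}] \label{basis}
  Let $Y \in 2^\omega$.
  \begin{enumerate}
  \item \label{b1} There is $Z \gg Y$ such that every $Z$-computable
    function is dominated by a $Y$-computable function.
  \item \label{b2} There is $Z \gg Y$ with $Z' \le_T Y'$.
  \item \label{b3} If $C \not\le_T Y$, there is $Z \gg Y$ with $C
    \not\le_T Z$.
  \end{enumerate}
\end{fact}

\begin{example} \label{hif}
  A set has \emph{hyperimmune-free degree} if every function it
  computes is dominated by a computable function.  Such a set cannot
  compute $\emptyset'$, because no computable function dominates the
  settling time of $\emptyset'$.  Iterating
  Fact~\ref{basis}(\ref{b1}) gives a sequence $Z_0 \ll Z_1 \ll \cdots$
  of sets of hyperimmune-free degree.  The ideal they generate is a
  countable Scott set in which every function is dominated by a
  computable one.
\end{example}

The next proposition is not needed later.  It shows that the perfect
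set in Theorem~\ref{intro-main} cannot consist of Cohen or random
reals over $\Ss$ when $\emptyset' \notin \Ss$.

\begin{proposition} \label{no-cohen}
  If $\emptyset' \not\le_T Z$, then $\{X : Z \oplus X \gg X\}$ is
  meager and null.  Hence, if $\Ss$ is a countable Turing ideal and
  $\emptyset' \notin \Ss$, then the set of $X$ such that $\Ss[\{X\}]$
  is a Scott set is meager and null.
\end{proposition}
\begin{proof}
  Let $B_d$ be the Borel set of $X$ such that $\Phi_d^{Z \oplus X}$ is
  a function as in Fact~\ref{pa-fact}(\ref{pf3}), relative to $X$.  It
  suffices to show that each $B_d$ is meager and null.  Take a
  computable function $e(n)$ such that $\Phi_{e(n)}^X$ has constant
  value $X(s)$ if $n$ enters $\emptyset'$ at stage $s$, and is nowhere
  defined if $n \notin \emptyset'$.

  Suppose $B_d$ is comeager in $[\sigma]$.  Given $n$, we can use $Z$
  to find $\tau \supseteq \sigma$ such that $\Phi_d^{Z \oplus
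  \tau}(e(n))$ halts with some value $i \in \{0,1\}$.  If $n$ entered
  $\emptyset'$ at a stage $s \ge |\tau|$, the non-empty open set $\{X
  \in [\tau] : X(s) = i\}$ would miss $B_d$.  So $n \in \emptyset'$
  iff $n$ enters before stage $|\tau|$.  This gives $\emptyset' \le_T
  Z$, a contradiction.

  Suppose $B_d$ has positive measure, and take $\sigma$ such that
  $B_d$ has relative measure greater than $9/10$ in $[\sigma]$.  Given
  $n$, we can use $Z$ to find $t \ge |\sigma|$ such that $\Phi_d^{Z
  \oplus \tau}(e(n))$ halts with value in $\{0,1\}$ for more than
  $9/10$ of the strings $\tau \in L_t$ extending $\sigma$.  If $n$
  entered $\emptyset'$ at a stage $s \ge t$, then $B_d$ would miss half
  of $[\tau]$ for each such $\tau$, which is impossible.  Again
  $\emptyset' \le_T Z$.
\end{proof}

\section{PA degrees over perfect sets} \label{sec-key}

\subsection{Doubling a set of positive measure}
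Let $I$ be a finite set and $Q \subseteq (2^\omega)^I$ be closed.
Define
\begin{equation*}
  Q^{\square} = \left\{ v \in (2^\omega)^{I \times \{0,1\}} :
  (v_{i,c(i)})_{i \in I} \in Q \text{ for every } c : I \to \{0,1\} \right\}.
\end{equation*}
This is again a closed set.

\begin{lemma} \label{box}
  $\lambda(Q^{\square}) \ge \lambda(Q)^{2^{|I|}}$.
\end{lemma}
\begin{proof}
  First double a single coordinate.  Write points of $Q$ as $(x,w)$
  with $x \in 2^\omega$, and let $Q_w$ be the fiber over $w$.  By
  Fubini's theorem and Cauchy--Schwarz,
  \begin{equation*}
    \lambda\{(x,x',w) : (x,w) \in Q \text{ and } (x',w) \in Q\}
    = \int \lambda(Q_w)^2 \, d\lambda(w) \ge \lambda(Q)^2.
  \end{equation*}
  Doing this successively for each coordinate in $I$ turns $Q$ into
  $Q^{\square}$.
\end{proof}

\subsection{Good tables}
Let $J_k$ be the set of non-empty tuples of distinct elements of
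$L_k$, and let $r_k = |J_k|$.  Define integers $\ell_k$ and positive
rationals $\epsilon_k, \delta_k$ by $\ell_0 = 0$, $\epsilon_0 = 1$, and
\begin{align*}
  \delta_k &= \left(2^{-r_k} \epsilon_k\right)^{2^{|L_k|}}, \\
  \ell_{k+1} &= \text{the least $\ell > \ell_k$ such that } |L_k| \cdot 2^{-\ell} \le \delta_k/2, \\
  \epsilon_{k+1} &= (\delta_k/2) \cdot 2^{-\ell_{k+1} |L_{k+1}|}.
\end{align*}
These sequences are computable, and they do not depend on any oracle.

Fix $Y \in 2^\omega$.  For $n \ge 1$, $k \ge 0$, and $i \in \{0,1\}$,
let
\begin{equation*}
  U^i_{n,k} = \{\bx \in (2^\omega)^n : \Phi_k^{Y \oplus \bx}(k) \text{ halts with value } i\}.
\end{equation*}
The sets $U^0_{n,k}$ and $U^1_{n,k}$ are open and disjoint.

\begin{definition} \label{table-def}
  A \emph{table} is a pair $(S,h)$, where $S$ is a perfect tree with
  $|S(\sigma)| = \ell_{|\sigma|}$ for all $\sigma$, and $h$ is a
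  function $\bigcup_k J_k \to \{0,1\}$.  The table is \emph{good for
  $Y$} if for every $k$ and every $\bs = (\sigma_1,\ldots,\sigma_n)
  \in J_k$,
  \begin{equation*}
    \left(S[\sigma_1] \times \cdots \times S[\sigma_n]\right) \cap U^{h(\bs)}_{n,k} = \varnothing.
  \end{equation*}
\end{definition}

\begin{remark} \label{table-class}
  Each value of $S$ or $h$ ranges over a finite set which can be
  computed in advance.  Goodness fails exactly when there are $k$, $\bs
  \in J_k$, and strings $\tau_j \supseteq \sigma_j$ such that $\Phi_k$
  halts on input $k$ with value $h(\bs)$, using the oracle $Y \oplus
  S(\tau_1) \oplus \cdots \oplus S(\tau_n)$.  Therefore the tables
  which are good for $Y$ form a $\Pi^0_1(Y)$ class of the kind in
  Fact~\ref{pa-fact}(\ref{pf2}).
\end{remark}

\begin{proposition} \label{table-exists}
  For every $Y$, there is a table which is good for $Y$.
\end{proposition}
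\begin{proof}
  By recursion on $k$ we choose the strings $S(\sigma)$ for $\sigma
  \in L_k$, together with a closed set
  \begin{equation*}
    Q_k \subseteq \prod_{\sigma \in L_k} [S(\sigma)] \qquad \text{such that } \lambda(Q_k) \ge \epsilon_k.
  \end{equation*}
  For $k = 0$, let $S$ map the empty string to itself and let $Q_0 =
  2^\omega$.  Given the data at level $k$, we proceed in three steps.
  \begin{description}
  \item[Choosing $h$.] Go through the tuples $\bs =
    (\sigma_1,\ldots,\sigma_n) \in J_k$ one at a time, shrinking $Q_k$
    as we go.  The two closed sets
    \begin{equation*}
      \{u \in (2^\omega)^{L_k} : (u_{\sigma_1},\ldots,u_{\sigma_n}) \notin U^i_{n,k}\}, \qquad i = 0,1,
    \end{equation*}
    cover $(2^\omega)^{L_k}$.  So one of them contains at least half
    of the measure of the current set.  Let $h(\bs)$ be the
    corresponding $i$, and intersect the current set with that closed
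    set.  At the end we have a closed set $Q'_k \subseteq Q_k$ with
    $\lambda(Q'_k) \ge 2^{-r_k}\epsilon_k$, such that
    \begin{equation} \label{avoid}
      (u_{\sigma_1},\ldots,u_{\sigma_n}) \notin U^{h(\bs)}_{n,k}
      \qquad \text{for all } u \in Q'_k \text{ and } \bs \in J_k.
    \end{equation}
  \item[Doubling.] Identify $L_k \times \{0,1\}$ with $L_{k+1}$, and
    regard $(Q'_k)^{\square}$ as a subset of $(2^\omega)^{L_{k+1}}$.
    By Lemma~\ref{box}, its measure is at least $\delta_k$.  If $v \in
    (Q'_k)^{\square}$, then both $v_{\sigma 0}$ and $v_{\sigma 1}$
    extend $S(\sigma)$, for each $\sigma \in L_k$.
  \item[Splitting.] Write $\ell = \ell_{k+1}$.  The space
    $(2^\omega)^{L_{k+1}}$ is partitioned into $2^{\ell |L_{k+1}|}$
    cylinders $\prod_\tau [\rho_\tau]$ with $|\rho_\tau| = \ell$.
    Discard the cylinders in which $\rho_{\sigma 0} = \rho_{\sigma 1}$
    for some $\sigma \in L_k$.  Their total measure is at most $|L_k|
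    \cdot 2^{-\ell} \le \delta_k/2$.  Hence some remaining cylinder
    meets $(Q'_k)^{\square}$ in a set of measure at least
    $\epsilon_{k+1}$.  Let $Q_{k+1}$ be this intersection, and put
    $S(\tau) = \rho_\tau$ for $\tau \in L_{k+1}$.  Then $S(\sigma 0)$
    and $S(\sigma 1)$ are distinct extensions of $S(\sigma)$ of length
    $\ell$.
  \end{description}
  This defines a table $(S,h)$.  It remains to check that it is good.
  \begin{claim} \label{descend}
    Suppose $m > k$ and $v \in Q_m$.  Let $t : L_k \to L_m$ satisfy
    $t(\sigma) \supseteq \sigma$ for all $\sigma$.  Then
    $(v_{t(\sigma)})_{\sigma \in L_k} \in Q'_k$.
  \end{claim}
  \begin{claimproof}
    For $m = k+1$ this is the inclusion $Q_{k+1} \subseteq
    (Q'_k)^{\square}$.  Suppose $m > k+1$, and put $t'(\sigma) =
    t(\sigma) \res (m-1)$.  The strings $t'(\sigma)$ are distinct, so
    there is $c : L_{m-1} \to \{0,1\}$ sending each $t'(\sigma)$ to
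    the last bit of $t(\sigma)$.  The point $w = (v_{\rho\,
    c(\rho)})_{\rho \in L_{m-1}}$ lies in $Q'_{m-1} \subseteq
    Q_{m-1}$, and $w_{t'(\sigma)} = v_{t(\sigma)}$.  Now apply
    induction to $w$ and $t'$.
  \end{claimproof}
  Fix $\bs = (\sigma_1,\ldots,\sigma_n) \in J_k$ and reals $a_j \in
  [\sigma_j]$.  For each $m > k$, choose $v^m \in Q_m$.  As the
  $\sigma_j$ are distinct, there is a map $t$ as in
  Claim~\ref{descend} with $t(\sigma_j) = a_j \res m$ for all $j$.
  The claim and (\ref{avoid}) give
  \begin{equation*}
    \left(v^m_{a_1 \res m}, \ldots, v^m_{a_n \res m}\right) \notin U^{h(\bs)}_{n,k}.
  \end{equation*}
  The $j$th entry extends $S(a_j \res m)$, so these tuples converge to
  $(S(a_1),\ldots,S(a_n))$ as $m \to \infty$.  Since
  $U^{h(\bs)}_{n,k}$ is open, the limit lies outside it.
\end{proof}

\begin{lemma} \label{table-use}
  If $(S,h)$ is good for $Y$, then $S \oplus h \oplus \bx \gg Y \oplus
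  \bx$ for every non-empty finite tuple $\bx$ from $[S]$.
\end{lemma}
\begin{proof}
  Deleting repetitions does not change the degrees involved, so assume
  the $x_j$ are distinct.  Write $x_j = S(a_j)$.  There is $k_0$ such
  that the strings $a_j \res k$ are distinct for all $k \ge k_0$.  For
  such $k$, put
  \begin{equation*}
    f(k) = h(a_1 \res k, \ldots, a_n \res k).
  \end{equation*}
  By goodness, $\Phi_k^{Y \oplus \bx}(k)$ does not halt with value
  $f(k)$.  Choose the finitely many values $f(k) \in \{0,1\}$ for $k <
  k_0$ so that the same holds there.  Then $f \le_T S \oplus h \oplus
  \bx$, and Fact~\ref{pa-fact}(\ref{pf3}) applies.
\end{proof}

\begin{theorem} \label{key}
  If $Z \gg Y$, then $Z$ computes a perfect tree $S$ such that $Z
  \oplus \bx \gg Y \oplus \bx$ for every finite tuple $\bx$ from
  $[S]$.
\end{theorem}
\begin{proof}
  By Remark~\ref{table-class} and Proposition~\ref{table-exists}, $Z$
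  computes a table which is good for $Y$.  Apply
  Lemma~\ref{table-use}.
\end{proof}

\section{Generic perfect sets} \label{sec-generic}
Throughout this section, $\Ss$ is a countable Scott set and $\Cc$ is a
countable subset of $2^\omega \setminus \Ss$.

\subsection{Fusion}
\begin{definition}
  Let $n \ge 1$.
  \begin{enumerate}
  \item An \emph{$n$-box} is a tuple $\bT = (T_1,\ldots,T_n)$ of
    perfect trees belonging to $\Ss$.  We write $[\bT] = [T_1] \times
    \cdots \times [T_n]$.
  \item A \emph{refinement} of $\bT$ is a box $(T_1 \circ R_1, \ldots,
    T_n \circ R_n)$, where the $R_j$ are perfect trees in $\Ss$.
  \item A \emph{requirement} of arity $n$ is a set $D$ of $n$-boxes.
    It is \emph{dense} if every $n$-box has a refinement in $D$.
  \item A tuple $\bx \in (2^\omega)^n$ \emph{meets} $D$ if $\bx \in
    [\bT]$ for some $\bT \in D$.
  \end{enumerate}
\end{definition}

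There are only countably many boxes, and a refinement of a refinement
is a refinement.  If an open set $W$ intersects $[\bT]$, then $\bT$ has
a refinement whose set of paths is contained in $W$: take $R_j(\tau) =
\rho_j \tau$ for suitable strings $\rho_j$.  We call $T_j(000\cdots)$
the \emph{base path} of $T_j$.  It belongs to $\Ss$.

\begin{lemma} \label{fusion}
  Given countably many dense requirements, there is a non-empty
  perfect set $P$ such that each tuple of distinct points of $P$ meets
  each of the given requirements of the corresponding arity.
\end{lemma}
\begin{proof}
  List the requirements as $D_0, D_1, \ldots$, with each one occurring
  infinitely often.  We choose perfect trees $T_\sigma \in \Ss$ by
  recursion on $k = |\sigma|$.  To begin level $0$, take the identity
  tree.  To begin a later level, take the trees $T_{\sigma b}(\tau) =
  T_\sigma(b \tau)$.  In either case, let $n$ be the arity of $D_k$,
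  and go through the $n$-tuples $(\sigma_1,\ldots,\sigma_n)$ of
  distinct elements of $L_k$.  For each one, replace the current box
  $(T_{\sigma_1},\ldots,T_{\sigma_n})$ by a refinement in $D_k$.

  Refinement only shrinks the sets of paths.  So when level $k$ is
  finished, every point of $[T_{\sigma_1}] \times \cdots \times
  [T_{\sigma_n}]$ meets $D_k$, for all distinct $\sigma_1, \ldots,
  \sigma_n \in L_k$.  Moreover, $[T_{\sigma 0}]$ and $[T_{\sigma 1}]$
  are disjoint compact subsets of $[T_\sigma]$, and all paths through
  $T_\sigma$ agree on their first $|\sigma|$ bits.  Therefore
  \begin{equation*}
    P = \bigcap_k \bigcup_{\sigma \in L_k} [T_\sigma]
  \end{equation*}
  is homeomorphic to $2^\omega$.  Finitely many distinct points of $P$
  lie in distinct sets $[T_\sigma]$ at all sufficiently large levels.
  Each requirement is treated at one of these levels.
\end{proof}

\subsection{The requirements}
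In the following lemmas, $n \ge 1$ and $Y \in \Ss$ are arbitrary.

\begin{lemma} \label{req-pa}
  Let $\mathrm{PA}(n,Y)$ be the set of boxes $(T_1 \circ S, \ldots,
  T_n \circ S)$, where $\bT$ is an $n$-box and $(S,h) \in \Ss$ is a
  table which is good for $Y \oplus \bT$.  Then $\mathrm{PA}(n,Y)$ is
  dense.  If $\bx$ meets it, there is $Z \in \Ss[\bx]$ with $Z \gg Y
  \oplus \bx$.
\end{lemma}
\begin{proof}
  Density follows from Remark~\ref{table-class} and
  Proposition~\ref{table-exists}, because $\Ss$ is a Scott set.
  Suppose $x_j = T_j(y_j)$ with $y_j \in [S]$, for $\bT$ and $(S,h)$
  as in the statement.  Then $\bT \oplus \bx \equiv_T \bT \oplus \by$.
  Thus $Z = S \oplus h \oplus \by$ belongs to $\Ss[\bx]$, and
  Lemma~\ref{table-use} gives
  \begin{equation*}
    Z \gg Y \oplus \bT \oplus \by \ge_T Y \oplus \bx. \qedhere
  \end{equation*}
\end{proof}

Say that an $n$-box $\bT$ is \emph{total for $(Y,e)$} if $\Phi_e^{Y
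\oplus \bx}$ is total for every $\bx \in [\bT]$.  Say that it is
\emph{divergent for $(Y,e)$} if there is a single $m$ such that
$\Phi_e^{Y \oplus \bx}(m)$ diverges for every $\bx \in [\bT]$.  Both
properties pass to refinements.

\begin{lemma} \label{req-tot}
  The set $\mathrm{Tot}(n,Y,e)$ of $n$-boxes which are total or
  divergent for $(Y,e)$ is dense.
\end{lemma}
\begin{proof}
  Suppose no refinement of $\bT$ is divergent.  Then for any $m$ and
  any strings $\rho_1, \ldots, \rho_n$, there are extensions $\rho'_j
  \supseteq \rho_j$ such that $\Phi_e$ halts on input $m$ with oracle
  $Y \oplus T_1(\rho'_1) \oplus \cdots \oplus T_n(\rho'_n)$.  We can
  find such extensions computably in $Y \oplus \bT$.

  We define $R_j(\tau)$, for $j \le n$ and $\tau \in L_m$, by
  recursion on $m$.  As provisional values, take the empty string if
  $m = 0$, and take $R_j(\sigma)b$ if $\tau = \sigma b$.  Now go
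  through all $(\tau_1,\ldots,\tau_n) \in (L_m)^n$.  For each one,
  extend the current values of $R_1(\tau_1), \ldots, R_n(\tau_n)$ so
  that the computation on input $m$ halts.  The resulting $R_j$ are
  perfect trees computable in $Y \oplus \bT$, and $(T_1 \circ R_1,
  \ldots, T_n \circ R_n)$ is total for $(Y,e)$.
\end{proof}

\begin{remark} \label{total-box}
  Suppose $\bT$ is total for $(Y,e)$.  Then $\bx \mapsto \Phi_e^{Y
  \oplus \bx}$ is a continuous map $[\bT] \to \omega^\omega$.  By
  compactness, for each $m$ there is a $k$ such that $\Phi_e$ halts on
  input $m$ with oracle $Y \oplus T_1(\tau_1) \oplus \cdots \oplus
  T_n(\tau_n)$, for all $\tau_1, \ldots, \tau_n \in L_k$.  Such a $k$
  can be found computably in $Y \oplus \bT$.  Taking the maximum of
  the outputs gives one function in $\Ss$ which dominates $\Phi_e^{Y
  \oplus \bx}$ for all $\bx \in [\bT]$.
\end{remark}

\begin{lemma} \label{req-omit}
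  For $C \in \Cc$, let $\mathrm{Omit}(n,Y,e,C)$ be the set of
  $n$-boxes $\bT$ with the following property: for some $m$, there is
  no $\bx \in [\bT]$ such that $\Phi_e^{Y \oplus \bx}(m)$ halts with
  value $C(m)$.  This requirement is dense.
\end{lemma}
\begin{proof}
  Divergent boxes have the property, so by Lemma~\ref{req-tot} we may
  start with a total box $\bT$.  If $\bx$ is its tuple of base paths,
  then $\Phi_e^{Y \oplus \bx}$ lies in $\Ss$, and so it differs from
  $C$ at some $m$.  By continuity, the disagreement at $m$ persists on
  a refinement.
\end{proof}

For $E \subseteq \{1,\ldots,n\}$, let $\bx_E$ be the corresponding
subtuple of $\bx$.

\begin{lemma} \label{req-meet}
  For $E, F \subseteq \{1,\ldots,n\}$, let
  $\mathrm{Meet}(n,Y,d,e,E,F)$ be the set of $n$-boxes $\bT$ with the
  following property: if $\bx \in [\bT]$ and the functions $\Phi_d^{Y
  \oplus \bx_E}$ and $\Phi_e^{Y \oplus \bx_F}$ are total and equal,
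  then they belong to $\Ss[\bx_{E \cap F}]$.  This requirement is
  dense.
\end{lemma}
\begin{proof}
  Regard both functionals as functionals of $Y \oplus \bx$, and apply
  Lemma~\ref{req-tot} twice.  If the resulting box $\bT$ is divergent
  for either one, the property holds vacuously.  So assume it is total
  for both.  If the two functions differ for some $\bx \in [\bT]$,
  they differ throughout a refinement, and again the property is
  vacuous.

  Otherwise they agree on all of $[\bT]$.  Given $\bx \in [\bT]$,
  obtain $\by$ by replacing each $x_j$ with $j \notin F$ by the base
  path of $T_j$.  Then
  \begin{equation*}
    \Phi_e^{Y \oplus \bx_F} = \Phi_e^{Y \oplus \by_F} = \Phi_d^{Y \oplus \by_E},
  \end{equation*}
  and the right hand side belongs to $\Ss[\bx_{E \cap F}]$.
\end{proof}

Finally, let $\mathrm{New}(Y)$ be the set of $1$-boxes $T$ with $Y
\notin [T]$.  It is dense, since $2^\omega \setminus \{Y\}$ is an open
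set intersecting every $[T]$.

\begin{definition} \label{generic-def}
  A non-empty perfect set $P$ is \emph{generic for $(\Ss,\Cc)$} if
  every tuple of distinct points of $P$ meets all the requirements
  $\mathrm{PA}$, $\mathrm{Tot}$, $\mathrm{Omit}$, $\mathrm{Meet}$, and
  $\mathrm{New}$ of the corresponding arity.
\end{definition}

There are countably many such requirements, so generic sets exist by
Lemma~\ref{fusion}.

\section{Borel Scott sets} \label{sec-main}

\subsection{The extension theorem}
\begin{theorem} \label{main}
  Let $\Ss$ be a countable Scott set and $\Cc$ be a countable subset
  of $2^\omega \setminus \Ss$.  Let $P$ be generic for $(\Ss,\Cc)$,
  and let $A, B \subseteq P$.
  \begin{enumerate}
  \item \label{m1} $\Ss[A]$ is a Scott set.
  \item \label{m2} $\Ss[A]$ is disjoint from $\Cc$.
  \item \label{m3} Every function in $\Ss[A]$ is dominated by a
    function in $\Ss$.
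  \item \label{m4} $\Ss[A] \cap \Ss[B] = \Ss[A \cap B]$, and $\Ss[A]
    \cap P = A$.
  \item \label{m5} $\Ss[A]$ is $\sigma$-compact iff $A$ is, and
    $\Ss[A]$ is Borel iff $A$ is.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Every element of $\Ss[A]$ either lies in $\Ss$ or has the form
  $\Phi_e^{Y \oplus \bx}$, where $Y \in \Ss$ and $\bx$ is a non-empty
  tuple of distinct points of $A$.  In the second case $\bx$ meets
  $\mathrm{Tot}(n,Y,e)$, necessarily in a total box.  So (\ref{m1})
  follows from Lemma~\ref{req-pa}, (\ref{m2}) follows from
  Lemma~\ref{req-omit}, and (\ref{m3}) follows from
  Remark~\ref{total-box}.

  For (\ref{m4}), suppose $X \in \Ss[A] \cap \Ss[B]$ and $X \notin
  \Ss$.  We can write
  \begin{equation*}
    X = \Phi_d^{Y \oplus \bx_E} = \Phi_e^{Y \oplus \bx_F},
  \end{equation*}
  where $Y \in \Ss$, $\bx$ is a tuple of distinct points of $P$, the
  entries of $\bx_E$ are in $A$, and those of $\bx_F$ are in $B$.  By
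  Lemma~\ref{req-meet}, $X \in \Ss[\bx_{E \cap F}] \subseteq \Ss[A
  \cap B]$.  The reverse inclusion is trivial.  If $x \in P \setminus
  A$ belonged to $\Ss[A]$, we would get $x \in \Ss[\{x\}] \cap \Ss[A]
  = \Ss$.  The requirements $\mathrm{New}(Y)$ exclude this.  Thus
  $\Ss[A] \cap P = A$.

  This last equation gives both ``only if'' directions of (\ref{m5}).
  For the converses, note that
  \begin{equation} \label{union}
    \Ss[A] = \Ss \cup \bigcup_{n,Y,e,\bT}
    \left( 2^\omega \cap \left\{ \Phi_e^{Y \oplus \bx} : \bx \in [\bT] \cap A^n \right\} \right),
  \end{equation}
  where $Y$ ranges over $\Ss$, and $\bT$ ranges over the $n$-boxes
  which are total for $(Y,e)$.  The union is countable, and each map
  $\bx \mapsto \Phi_e^{Y \oplus \bx}$ is continuous on $[\bT]$.  So if
  $A$ is $\sigma$-compact, then $\Ss[A]$ is $\sigma$-compact.  In
  particular, $\Ss[P]$ is Borel.

  Now suppose $A$ is Borel.  Then $\Ss[A]$ is analytic by
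  (\ref{union}).  By (\ref{m4}), each $X \in \Ss[P]$ has a smallest
  finite set $K \subseteq P$ with $X \in \Ss[K]$, and $X \in \Ss[A]$
  iff $K \subseteq A$.  Hence $X \in \Ss[P] \setminus \Ss[A]$ if and
  only if there is a tuple $\bx$ of distinct points of $P$ such that
  \begin{itemize}
  \item $X \in \Ss[\bx]$,
  \item $X \notin \Ss[\by]$ for every proper subtuple $\by$ of $\bx$, and
  \item some entry of $\bx$ lies outside $A$.
  \end{itemize}
  These are Borel conditions on $(X,\bx)$, because $\Ss$ is countable.
  So $\Ss[P] \setminus \Ss[A]$ is analytic, and therefore so is
  $2^\omega \setminus \Ss[A]$.  By Souslin's theorem
  \cite[Theorem~14.11]{kechris}, $\Ss[A]$ is Borel.
\end{proof}

\begin{corollary} \label{answer}
  There is an uncountable $\sigma$-compact Scott set all of whose
  members have hyperimmune-free degree.  It contains the jump of no
  set.
\end{corollary}
\begin{proof}
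  Take $\Ss$ from Example~\ref{hif}, let $P$ be generic for
  $(\Ss,\varnothing)$, and consider $\Ss[P]$.  By Theorem~\ref{main},
  it is a $\sigma$-compact Scott set containing $P$, and every
  function in it is dominated by a computable function.  So it does
  not contain $\emptyset'$, whereas every jump computes $\emptyset'$.
\end{proof}

\begin{remark} \label{optimal}
  A Turing ideal is a dense subgroup of $2^\omega$ under symmetric
  difference.  If it is $G_\delta$, then it intersects each of its
  cosets by the Baire category theorem, so it equals $2^\omega$.  Thus
  a proper Turing ideal is never $G_\delta$, and the complexity in
  Corollary~\ref{answer} is the least possible.
\end{remark}

\begin{corollary} \label{ranks}
  There are Borel Scott sets of arbitrarily high Borel rank which do
  not contain $\emptyset'$.  Every countable Scott set is the
  intersection of two uncountable $\sigma$-compact Scott sets.
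\end{corollary}
\begin{proof}
  For the first statement, take $\Ss$ and $P$ as in
  Corollary~\ref{answer}.  The set $P$ has Borel subsets $A$ of
  arbitrarily high rank, and $A = \Ss[A] \cap P$.  For the second,
  apply Theorem~\ref{main}(\ref{m4}) to two disjoint non-empty clopen
  subsets of a generic set.
\end{proof}

\subsection{An arithmetical example}
\begin{theorem} \label{lightface}
  There is an uncountable Scott set which does not contain
  $\emptyset'$ and is an arithmetical subset of $2^\omega$.
\end{theorem}
\begin{proof}
  We refer to $\Delta^0_2$ sets by their indices as
  $\emptyset'$-computable functions.  Lowness, $\le_T$, and $\gg$ are
  arithmetical properties of the indices.  Let $Z_0 = \emptyset$, and
  let $Z_{s+1}$ be the low set of least index with $Z_{s+1} \gg Z_s$.
  It exists by Fact~\ref{basis}(\ref{b2}).  The $Z_s$ generate a Scott
  set $\Ss$ with $\emptyset' \notin \Ss$, and the set of indices of
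  members of $\Ss$ is arithmetical.

  Consider the requirements $\mathrm{PA}(n,Y)$, $\mathrm{Tot}(n,Y,e)$,
  and $\mathrm{Omit}(n,Y,e,\emptyset')$.  By
  Remarks~\ref{table-class} and \ref{total-box}, membership in them can
  be expressed in terms of finite computations.  It is therefore given
  by one arithmetical relation among the indices.  Run the proof of
  Lemma~\ref{fusion} on these requirements, always choosing the least
  suitable index.  Then some finite jump $V$ of $\emptyset$ computes
  the whole construction, together with the list of all $(n,Y,e,\bT)$
  occurring in (\ref{union}).  In particular, the resulting perfect set
  $P$ is $\Pi^0_1(V)$.

  The proofs of Theorem~\ref{main}(\ref{m1},\ref{m2}) and of equation
  (\ref{union}) use only these three kinds of requirement.  So
  $\Ss[P]$ is a Scott set omitting $\emptyset'$, and it is given by
  (\ref{union}) with $A = P$.  Each term of that union is the
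  projection of the class
  \begin{equation*}
    \left\{ (X,\bx) : \bx \in [\bT] \cap P^n, \text{ and }
    \Phi_e^{Y \oplus \bx}(m) = X(m) \text{ whenever } \Phi_e^{Y \oplus \bx}(m) \text{ halts} \right\}.
  \end{equation*}
  These classes are uniformly $\Pi^0_1(V)$, and by compactness so are
  their projections.  The terms already cover $\Ss$, as we may take
  $\Phi_e$ to output $Y$.  Hence $\Ss[P]$ is $\Sigma^0_2(V)$.
\end{proof}

\section{Ramsey's theorem for pairs} \label{sec-ramsey}
A Turing ideal satisfies $\RT$ if each coloring $c : [\omega]^2 \to
\{0,1\}$ in the ideal has an infinite homogeneous set in the ideal.  To
arrange this for $\Ss[P]$, we ask $\Ss$ to satisfy a stronger
partition theorem.

\begin{definition}
  Let $n \ge 1$ and $\alpha \in \{2,\omega\}$.  A \emph{strong
  $n$-system of height $\alpha$} is a tuple $\bR = (R_1,\ldots,R_n)$ of
  maps $2^{<\alpha} \to 2^{<\omega}$ such that
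  \begin{itemize}
  \item $|R_j(\sigma)| = m_{|\sigma|}$, for a sequence of
    \emph{levels} $m_0 < m_1 < \cdots$ independent of $j$;
  \item $R_j(\sigma b)$ extends $R_j(\sigma) b$, whenever $\sigma b
    \in 2^{<\alpha}$.
  \end{itemize}
\end{definition}

If $\bR$ has height $\omega$, each $R_j$ is a perfect tree.  If in
addition $\bR'$ has height $2$, the coordinatewise composition $\bR
\circ \bR'$ is a strong $n$-system of height $2$.  Given a coloring of
the strong $n$-systems of height $2$, we call $\bR$ \emph{homogeneous}
if all these compositions have the same color.  The following fact is
cone avoidance for the product form of Milliken's tree theorem for
height $2$, in the case of full binary trees.

\begin{fact}[{\cite[Chapter~4]{milliken}}] \label{mtt}
  Suppose $C \not\le_T Y$.  Every $Y$-computable coloring of the strong
  $n$-systems of height $2$ with finitely many colors has a
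  homogeneous strong $n$-system $\bR$ of height $\omega$ such that $C
  \not\le_T Y \oplus \bR$.
\end{fact}

Call a Turing ideal a \emph{Milliken ideal} if, for every $n$, each
such coloring in the ideal has a homogeneous system of height $\omega$
in the ideal.  We let a total function $f$ code the coloring which
gives the pair $s < t$ the color $\min(1,f(\langle s,t \rangle))$.

\begin{lemma} \label{req-hom}
  Let $\Ss$ be a countable Scott set which is a Milliken ideal, and
  let $Y \in \Ss$.  Let $\mathrm{Hom}(n,Y,e)$ be the set of $n$-boxes
  $\bT$ with the following property: if $\bx \in [\bT]$ and $\Phi_e^{Y
  \oplus \bx}$ is total, then the coloring it codes has an infinite
  homogeneous set in $\Ss[\bx]$.  This requirement is dense.
\end{lemma}
\begin{proof}
  By Lemma~\ref{req-tot}, we may start with a box $\bT$ which is total
  for $(Y,e)$.  For $\ba \in (2^\omega)^n$, let $c_{\ba}$ be the
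  coloring obtained from $\bx = (T_1(a_1),\ldots,T_n(a_n))$.  By
  Remark~\ref{total-box}, there is a strictly increasing function $u
  \in \Ss$ such that the colors $c_{\ba}(s,t)$ with $s < t$ depend only
  on the strings $a_j \res u(t)$.  Padding with zeros gives a perfect
  tree $N \in \Ss$ with $|N(\sigma)| = u(|\sigma|)$.  After replacing
  each $T_j$ with $T_j \circ N$, we may assume that $c_{\ba}(s,t)$
  depends only on the strings $a_j \res t$.  Write it as $c(s; a_1
  \res t, \ldots, a_n \res t)$.  This function $c$ belongs to $\Ss$.

  Color a strong $n$-system $\bR'$ of height $2$, with first level
  $m'_0$, by the function
  \begin{equation*}
    \{0,1\}^n \to \{0,1\}, \qquad
    (b_1,\ldots,b_n) \mapsto c\left(m'_0; R'_1(b_1), \ldots, R'_n(b_n)\right).
  \end{equation*}
  There are finitely many colors, and the coloring is in $\Ss$.  Take
  a homogeneous system $\bR \in \Ss$ of height $\omega$, with levels
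  $m_0 < m_1 < \cdots$ and color $\chi : \{0,1\}^n \to \{0,1\}$.

  We show that $(T_1 \circ R_1, \ldots, T_n \circ R_n)$ belongs to
  $\mathrm{Hom}(n,Y,e)$.  Suppose $x_j = T_j(R_j(a_j))$, and let $c^*$
  be the coloring coded by $\Phi_e^{Y \oplus \bx}$.  Given $s < t$,
  choose a strong system $\bR'$ of height $2$ such that $R'_j$ sends
  the empty string to $a_j \res s$ and sends the bit $a_j(s)$ to $a_j
  \res t$.  Since $\bR \circ \bR'$ has color $\chi$,
  \begin{equation*}
    c^*(m_s,m_t) = c\left(m_s; R_1(a_1 \res t), \ldots, R_n(a_n \res t)\right)
    = \chi(a_1(s),\ldots,a_n(s)).
  \end{equation*}
  The right hand side does not depend on $t$.  Choose a value $i$
  which it takes for infinitely many $s$.  Then $\{m_s :
  \chi(a_1(s),\ldots,a_n(s)) = i\}$ is an infinite homogeneous set for
  $c^*$.  It is computable from $\bT \oplus \bR \oplus \bx$.
\end{proof}

\begin{theorem} \label{ramsey}
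  For every non-computable $C$, there is an uncountable
  $\sigma$-compact $\omega$-model of $\WKL + \RT$ which does not
  contain $C$.
\end{theorem}
\begin{proof}
  Build a chain $\emptyset = Y_0 \le_T Y_1 \le_T \cdots$ with $C
  \not\le_T Y_s$ for all $s$.  At even steps, use
  Fact~\ref{basis}(\ref{b3}) to get $Y_{s+1} \gg Y_s$.  At odd steps,
  use Fact~\ref{mtt} to adjoin a homogeneous system for one
  $Y_s$-computable coloring.  Schedule the odd steps so that every
  coloring computable in some $Y_s$ is eventually treated.  The chain
  generates a countable Scott set $\Ss$ which is a Milliken ideal and
  omits $C$.

  Apply Lemma~\ref{fusion} to the requirements of
  Definition~\ref{generic-def} for $(\Ss,\{C\})$, together with all the
  requirements $\mathrm{Hom}(n,Y,e)$.  Let $P$ be the resulting
  perfect set.  By Theorem~\ref{main}, $\Ss[P]$ is an uncountable
  $\sigma$-compact Scott set omitting $C$.  Any coloring in $\Ss[P]$ is
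  coded by some $\Phi_e^{Y \oplus \bx}$, where $Y \in \Ss$ and $\bx$ is
  a non-empty tuple of distinct points of $P$.  As $\bx$ meets
  $\mathrm{Hom}(n,Y,e)$, the coloring has an infinite homogeneous set
  in $\Ss[P]$.
\end{proof}

\section{Further directions} \label{sec-further}

\subsection{Other principles}
Say that a true $\Pi^1_2$ statement \emph{admits cone avoidance} if
whenever $C \not\le_T Y$, each $Y$-computable instance has a solution
$X$ with $C \not\le_T Y \oplus X$.  This gives countable
$\omega$-models omitting $\emptyset'$.  Our arguments need more,
namely a way to solve a perfect family of instances at once.  For weak
K\"onig's lemma, this reduced to another instance of the same
principle.  For $\RT$ we had to use a stronger one.
\begin{question}
  Does every true $\Pi^1_2$ statement which admits cone avoidance have
  an uncountable Borel $\omega$-model omitting $\emptyset'$?
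\end{question}

\subsection{Extending uncountable ideals}
In Theorem~\ref{main} the base ideal is countable, and we are free to
choose the perfect set.  We do not know what happens when the perfect
set is given in advance.
\begin{question}
  Is every Borel Turing ideal which omits $\emptyset'$ contained in a
  Borel Scott set which omits $\emptyset'$?
\end{question}

\begin{thebibliography}{99}

\bibitem{milliken}
P.-E. Angl\`es d'Auriac, P.~A. Cholak, D.~D. Dzhafarov, B.~Monin, and
L.~Patey.
\newblock Milliken's tree theorem and its applications: a
computability-theoretic perspective.
\newblock \emph{Mem. Amer. Math. Soc.} 293, 2024.

\bibitem{CLWY}
C.~T. Chong, W.~Li, W.~Wang, and Y.~Yang.
\newblock On the computability of perfect subsets of sets with
positive measure.
\newblock \emph{Proc. Amer. Math. Soc.} 147, 2019.

\bibitem{DH}
R.~G. Downey and D.~R. Hirschfeldt.
\newblock \emph{Algorithmic Randomness and Complexity}.
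\newblock Springer, 2010.

\bibitem{erdos}
P.~Erd\H{o}s.
\newblock On extremal problems of graphs and generalized graphs.
\newblock \emph{Israel J. Math.} 2:183--190, 1964.

\bibitem{JS}
C.~G. Jockusch, Jr. and R.~I. Soare.
\newblock $\Pi^0_1$ classes and degrees of theories.
\newblock \emph{Trans. Amer. Math. Soc.} 173:33--56, 1972.

\bibitem{kechris}
A.~S. Kechris.
\newblock \emph{Classical Descriptive Set Theory}.
\newblock Springer, 1995.

\bibitem{kucera}
A.~Ku\v{c}era.
\newblock Measure, $\Pi^0_1$-classes and complete extensions of PA.
\newblock In \emph{Recursion Theory Week}, Lecture Notes in Math.
1141, pages 245--259. Springer, 1985.

\bibitem{laver}
R.~Laver.
\newblock Products of infinitely many perfect trees.
\newblock \emph{J. London Math. Soc. (2)} 29:385--396, 1984.

\bibitem{MM}
W.~Miller and D.~A. Martin.
\newblock The degrees of hyperimmune sets.
\newblock \emph{Z. Math. Logik Grundlagen Math.} 14:159--166, 1968.

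\bibitem{MN}
A.~Montalb\'an and A.~Nies.
\newblock Borel structures: a brief survey.
\newblock In \emph{Effective Mathematics of the Uncountable}, Lecture
Notes in Logic 41. Cambridge University Press, 2013.

\bibitem{mycielski}
J.~Mycielski.
\newblock Algebraic independence and measure.
\newblock \emph{Fund. Math.} 61:165--169, 1967.

\bibitem{sacks}
G.~E. Sacks.
\newblock Forcing with perfect closed sets.
\newblock In \emph{Axiomatic Set Theory}, Proc. Sympos. Pure Math.
XIII, Part I, pages 331--355. Amer. Math. Soc., 1971.

\bibitem{scott}
D.~Scott.
\newblock Algebras of sets binumerable in complete extensions of
arithmetic.
\newblock In \emph{Recursive Function Theory}, Proc. Sympos. Pure
Math. V, pages 117--121. Amer. Math. Soc., 1962.

\bibitem{SS}
D.~Seetapun and T.~A. Slaman.
\newblock On the strength of Ramsey's theorem.
\newblock \emph{Notre Dame J. Formal Logic} 36:570--582, 1995.

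\bibitem{simpson}
S.~G. Simpson.
\newblock \emph{Subsystems of Second Order Arithmetic}.
\newblock Second edition. Cambridge University Press, 2009.

\end{thebibliography}

\end{document}
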